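\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.2cm, vmargin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remarks}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The redundancy of optimal trellis source codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lossy source code whose decoder has $S$ states can approach Shannon's distortion-rate function as $S\to\infty$. We determine how quickly. For memoryless sources on a finite alphabet, and for the Gaussian source, the smallest possible excess distortion has order $1/\log^2 S$. For symmetric sources, such as fair bits under Hamming distance, it is an explicit constant times $(\log S+3\log\log S)^{-2}$, up to an error $O(\log^{-3}S)$. The lower bounds apply to every code.
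\end{abstract}

\section{Introduction}

A \emph{trellis code} of length $n$ is a machine with $S$ states. At each time $t=1,\ldots,n$ it reads a symbol $u_t$ from an alphabet of fixed size $b\geq2$, writes a letter $y_t$, and moves to a new state. The letter and the new state are arbitrary functions of $t$, $u_t$ and the old state. An initial state and a sequence of inputs form a \emph{path}, and the resulting sequence $(y_1,\ldots,y_n)$ is a \emph{codeword}. The rate of the code is $R=\log b$. The standard example is the \emph{shift register}, whose state consists of the last $\nu$ inputs, so that $S=b^\nu$. If in addition $y_t=g(u_{t-\nu},\ldots,u_t)$ for a single table $g$, one speaks of a \emph{sliding-block decoder}.

Let $X_1,X_2,\ldots$ be independent with law $P$, and let $d(x,y)\in[0,\infty)$ be the cost of reproducing $x$ by $y$. The distortion of a code is
\[\frac1n\,\E\Big[\min_{\text{codewords }y}\ \sum_{t=1}^n d(X_t,y_t)\Big].\]
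Take the infimum over codes with $S$ states, and let $D_S$ be the lower limit of the result as $n\to\infty$. Let $D=D(R)$ be Shannon's distortion-rate function. We assume throughout that $D>\E[\min_y d(X_1,y)]$, so that the compression is really lossy.

Viterbi and Omura \cite{VO} proved, for bounded $d$, that $D_S\to D$ as $S\to\infty$, and Gray \cite{Gray} showed that time-invariant decoders suffice. Since the Viterbi algorithm finds the best codeword with $O(S)$ operations per letter, these codes are widely used, from trellis coded quantization \cite{MF} to the compression of neural networks \cite{QTIP}. The quantity that measures what one gets for a given number of states is the \emph{redundancy} $D_S-D$.

For block codes of length $n$ on finite alphabets, the redundancy was found by Zhang, Yang and Wei \cite{ZYW}: under regularity conditions it has order $(\log n)/n$. Viewing a block code as a trellis code gives $D_S-D=O(\log\log S/\log S)$. Zhou and Zhang \cite{ZZ} showed that trellises do better, obtaining a bound which in our notation is $O(1/\log S)$. We know of no later improvement, and of no matching lower bound. We shall see that the true order is $1/\log^2S$.

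We consider three kinds of source.
\begin{itemize}
\item[(F)] The source and reproduction alphabets are finite.
\item[(G)] $P$ is the standard Gaussian law on $\R^k$, and $d(x,y)=|x-y|^2$.
\item[(S)] $P$ is Haar measure on a compact metrizable abelian group, and $d(x,y)$ is a continuous function of $x-y$. We call these sources \emph{symmetric}.
\end{itemize}
Each class is closed under grouping several letters into one, so fractional rates are included.

We need the usual description of the optimal test channel; for (F) see \cite[Section 9.4]{GalBook}. There are a number $\lambda>0$ (minus the slope of the rate-distortion curve), a function $\jmath$ and a law $Q$ such that $\imath(x,y)=\jmath(x)-\lambda d(x,y)$ satisfies
\begin{gather}
\int e^{\imath(x,y)}P(dx)\leq1\ \text{ for every }y,\qquad \int\jmath\,dP=R+\lambda D,\label{kkt}\\
e^{\imath(x,y)}P(dx)Q(dy)\ \text{ has marginals $P$ and $Q$, and gives $\imath$ mean $R$.}\label{chan}
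\end{gather}
For $(X,Y)$ with the law in (\ref{chan}), put
\[V=\Var \imath(X,Y),\qquad V_X=\E\Var(\imath(X,Y)\mid X),\qquad V_Y=\E\Var(\imath(X,Y)\mid Y).\]
All three are positive, since otherwise (\ref{chan}) would force $\imath=0$ almost surely and hence $R=0$. In case (F) the laws $Q$ satisfying (\ref{chan}) form a compact set, and we choose one that minimises $V_Y$. In case (G) with $k=1$,
\[D=e^{-2R},\quad \lambda=\frac1{2D},\quad \jmath(x)=R+\frac{x^2}{2},\quad Q=N(0,1-D),\quad V=1-D,\quad V_X=V_Y=\frac{1-D^2}{2},\]
and for general $k$ one takes products, with rate $R/k$ in each coordinate. In case (S), $Q$ is Haar measure, $\jmath$ is constant and $V_X=V_Y=V$.

Our results are as follows.

\begin{thm}\label{general}
In cases (F) and (G),
\[\frac{\pi^2V_Y}{2\lambda}\leq\liminf_{S\to\infty}\,(D_S-D)\log^2S\leq\limsup_{S\to\infty}\,(D_S-D)\log^2S\leq\frac{\pi^2V^2}{2\lambda V_X}.\]
The upper bound is achieved by sliding-block decoders.
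\end{thm}

For symmetric sources the two constants agree, and we can go considerably further.

\begin{thm}\label{sharp}
In case (S), as $S\to\infty$,
\[D_S=D+\frac{\pi^2V}{2\lambda(\log S+3\log\log S)^2}+O\Big(\frac1{\log^3S}\Big).\]
If the group is $\mathbb F_2^k$ and $b$ is a power of $2$, this is achieved by time-varying linear convolutional codes.
\end{thm}

For example, take $k$ fair bits at each step with Hamming distance, and let $p=D/k$. Then $V/\lambda=kp(1-p)\log\frac{1-p}{p}$.

One may also ask that every source sequence be reproduced well. Define $\rho_S$ in the same way as $D_S$, with a maximum over source sequences in place of the expectation. This is the least normalised covering radius of a trellis code; see \cite{CFR} for covering radii of convolutional codes. To leading order the stronger requirement costs nothing.

\begin{thm}\label{cover}
In case (S) with a finite group,
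\[\lim_{S\to\infty}(\rho_S-D)\log^2S=\frac{\pi^2V}{2\lambda}.\]
\end{thm}

\begin{rmk}
The method comes from the work of Roberts \cite{Rob} on the consistent maximal displacement of branching Brownian motion. He confines particles to a tube whose cost, $\pi^2/2H^2$ per unit time at width $H$, balances the growth of the population, and he takes two moments of the number of particles that finish near the top. He then restarts from such particles, a step that he credits to Berestycki, Berestycki and Schweinsberg \cite{BBS2}. Here the particles are the paths of the code. There are three new difficulties: paths merge as well as split, the source acts as a random environment, and in the lower bounds the code is arbitrary, so that different paths have no independence at all.

The expression in Theorem \ref{sharp} is familiar from branching systems with selection. Its leading term was predicted there by Brunet and Derrida \cite{BD} and proved by B\'erard and Gou\'er\'e \cite{BG}. The correction $3\log\log$ was predicted in \cite{BDMM}; see \cite{BBS1,Mai} for rigorous work, from which we borrow the weight $e^x\sin(\pi x/H)$. A bound on the gain of every segment of a path is used to confine near-optimal paths in Ding's work on the complete graph \cite{Ding}.

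Within information theory, walks with barriers were used by Anderson and Jelinek \cite{AJ} and Gallager \cite{Gal} to study the effort needed to search a random tree code, which has unboundedly many states. An inverse-square law in the buffer size appears in Tse's study of buffered variable-rate compression \cite{Tse}, and the feedback in Proposition \ref{steer} is in the same spirit.

For the Gaussian source the two constants in Theorem \ref{general} differ by a factor less than $4$. For sources that are not symmetric we do not prove that $(D_S-D)\log^2S$ converges.
\end{rmk}

\subsection{Layout of the article}
Section \ref{single} contains the estimates that involve only one path. We prove Theorem \ref{general} in Section \ref{secgeneral} and Theorem \ref{sharp} in Section \ref{secsharp}; these two sections are independent of each other. Theorem \ref{cover} is deduced in Section \ref{seccover}.

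\subsection{Notation}
We write $L=\log S$. Constants $c,C\in(0,\infty)$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $P$, $d$ and $b$. For $J\geq1$, the notation $f\lesssim_J g$ means $f\leq e^{CJ}g$. Both $L$ and the tube width $H$ are always taken to be large.

The \emph{score} of a path is the process
\[W_t=\sum_{s=1}^t\big(\imath(X_s,y_s)-R\big).\]
The path of least distortion is the path of greatest final score, so by (\ref{kkt}),
\begin{equation}\label{score}
\lambda\,(\text{distortion of the code}-D)=-\frac1n\,\E\Big[\max_{\text{paths}}W_n\Big].
\end{equation}
An \emph{edge} at time $t$ is a pair consisting of a state at time $t-1$ and an input. The \emph{range} of a real sequence or function is its maximum minus its minimum.

\section{Single-path estimates}\label{single}

We need to know what it costs to keep a score in a tube of width $H$. We first bound the cost from below when the codeword is fixed, and then from above when the codeword may respond to the source. Finally we give much more precise estimates for symmetric sources.

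Let $\varpi(s)$ be the probability that a standard Brownian motion has range at most $1$ on $[0,s]$. This is continuous in $s$. A path with range at most $1$ stays in one of $O(1/\eps)$ fixed intervals of length $1+\eps$, so the classical estimate for an interval gives
\begin{equation}\label{bmrange}
\limsup_{s\to\infty}s^{-1}\log\varpi(s)\leq-\pi^2/2.
\end{equation}
Fix sets $\mathcal T_m$ of source sequences of length $m$ such that $P^{\otimes m}(\mathcal T_m)\to1$, and such that the empirical measures of any sequence of elements $x^{(m)}\in\mathcal T_m$ converge weakly to $P$. Such sets exist by the law of large numbers. Say that a pair $(x,y)$ of sequences of length $m$ is \emph{confined} if $x\in\mathcal T_m$ and the scores $W_0,\ldots,W_m$ have range at most $H$.

\begin{prop}\label{smallball}
Assume (F) or (G). Fix $A>0$ and let $m=\lfloor AH^2\rfloor$. Then
\[\limsup_{H\to\infty}\ \sup_{y_1,\ldots,y_m}\E\big[b^me^{W_m}\ind_{\{(X,y)\text{ is confined}\}}\big]\leq\varpi(AV_Y).\]
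\end{prop}

\begin{proof}
Let $z(y)=\int e^{\imath(x,y)}P(dx)\leq1$ and $P_y(dx)=e^{\imath(x,y)}P(dx)/z(y)$, and let $v(y)$ be the variance of $\imath(\cdot,y)$ under $P_y$. The expectation equals
\[\Big(\prod_{t\leq m}z(y_t)\Big)\,\tilde\P\big((X,y)\text{ is confined}\big),\]
where under $\tilde\P$ the $X_t$ are independent with laws $P_{y_t}$. Take a sequence of widths and codewords along which this tends to the upper limit, which we may assume is positive. Pass to a subsequence along which the empirical measure of $y$ converges vaguely to some $Q'$.

The probability $\tilde\P(X\in\mathcal T_m)$ is bounded away from zero. Applying Chebyshev's inequality to averages of compactly supported continuous functions, we deduce that $\int P_y\,Q'(dy)=P$. In case (G), $P_y$ is a Gaussian law centred at $y$ with fixed covariance, so $Q'=Q$. In case (F), the product of the $z(y_t)$ is bounded away from zero, so $z=1$ on the support of $Q'$. Moreover $|W_m|\leq H=o(m)$ with $\tilde\P$-probability bounded away from zero, so $\iint\imath\,dP_y\,Q'(dy)=R$. Hence $Q'$ satisfies (\ref{chan}). In both cases $\int v\,dQ'\geq V_Y$.

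In case (G), fix $K$, condition on those $X_t$ for which $|y_t|>K$, and set $V'=\int_{|y|\leq K}v\,dQ'$. In case (F), condition on nothing and set $V'=\int v\,dQ'$. Now $W$ is a deterministic sequence plus a sum of independent centred variables, which have uniformly bounded third moments and total variance $(AV'+o(1))H^2$.

Given $0=s_0<\cdots<s_j=AV'$, choose times at which the accumulated variance is $(s_i+o(1))H^2$. By Lyapunov's central limit theorem, the centred sums at these times, divided by $H$, converge in law to $(G_{s_i})_{i\leq j}$, where $G$ is a Brownian motion. Couple them so that the convergence holds in probability. Then for each $\eps>0$ our upper limit is at most
\[\sup_{a_0,\ldots,a_j}\P\big((G_{s_i}+a_i)_{i\leq j}\text{ has range at most }1+\eps\big).\]
Vectors with range at most $1+\eps$ form a symmetric convex set, and we may take $a_0=0$. By Anderson's inequality \cite{And}, a centred Gaussian measure gives such a set at least as much mass as any translate, so the supremum is attained at $a=0$. Let $\eps\to0$ and refine the partition to obtain the bound $\varpi(AV')$. In case (G), finish by letting $K\to\infty$.
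\end{proof}

For the opposite bound we tilt the test channel slightly, by an amount that depends on the current position in the tube. The resulting drift is that of Brownian motion conditioned to remain in an interval \cite{Kni}, truncated near the walls.

\begin{prop}\label{steer}
Assume (F), (G) or (S), and let $H^4\leq n\leq H^6$. There are probability densities $f_t$ with respect to $Q$, with $f_t$ depending on $X_1,\ldots,X_t$ and $Y_1,\ldots,Y_{t-1}$, such that the following holds. If each $Y_t$ is drawn from $f_t$, and $\tilde W_t=\sum_{s\leq t}(\log f_s(Y_s)-R)$, then
\[\P\Big(\max_{t\leq n}|\tilde W_t|>\frac H2+H^{3/4}\Big)\leq e^{-cH^{1/4}}\quad\text{and}\quad\frac1n\sum_{t=1}^n\E[d(X_t,Y_t)]\leq D+(1+o(1))\frac{\pi^2V^2}{2\lambda V_XH^2}.\]
In case (S) the sequence $(X_t-Y_t)_{t\leq n}$ is independent of $(X_t)_{t\leq n}$.
\end{prop}

\begin{proof}
For small $|\beta|$ put
\[\gamma_x(\beta)=\log\int e^{(1+\beta)\imath(x,y)}Q(dy),\qquad f^\beta(x,y)=e^{(1+\beta)\imath(x,y)-\gamma_x(\beta)}.\]
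By (\ref{chan}), $\gamma_x(0)=0$, $\E\gamma_X'(0)=R$ and $\E\gamma''_X(0)=V_X$. Let $\E_\beta$ refer to the law $f^\beta(x,y)P(dx)Q(dy)$, and let $\chi=\log f^\beta(X,Y)-R$. Since $\E_\beta[\imath]=\E\gamma_X'(\beta)$, Taylor expansion gives
\begin{equation}\label{tilt}
\E_\beta[\chi]=V_X\beta+O(\beta^2),\qquad \E_\beta[\chi^2]=V+O(|\beta|),\qquad \E_\beta[\chi-(\imath-R)]=\tfrac12V_X\beta^2+O(|\beta|^3),
\end{equation}
and also $\E_\beta e^{c|\chi|}\leq C$. (In case (G), $\chi$ is a quadratic polynomial in a Gaussian vector, with coefficients and covariance smooth in $\beta$. In the other cases everything is bounded.)

Let $\theta=\pi/H$. Let $\psi$ be the odd function equal to $\min\{\theta\tan(\theta w),H^{-1/2}\}$ for $0\leq w<H/2$, and to $H^{-1/2}$ for $w\geq H/2$. We take
\[f_t=f^{\beta_t}(X_t,\cdot),\qquad \beta_t=-\frac V{V_X}\,\psi(\tilde W_{t-1}).\]
In case (S), $f^\beta$ is a function of $x-y$, which gives the last claim.

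From any point $w\geq H/2$ the mean increment of $\tilde W$ is $-VH^{-1/2}+O(1/H)$. Hence for $\alpha=cH^{-1/2}$ with $c$ small, $\E_\beta e^{\alpha\chi}\leq1$ at such points. It follows that $\E e^{\alpha\tilde W_t}\leq\E e^{\alpha\tilde W_{t-1}}+2e^{\alpha H/2}$, and likewise for $-\tilde W$. Thus $\E e^{\alpha|\tilde W_t|}\leq6ne^{\alpha H/2}$ for $t\leq n$. This gives the probability bound, and also $\E|\tilde W_n|=O(H)$.

Now let $\Phi(w)=\int_0^w\psi\geq0$ and $\omega=\theta^2+\psi^2$. Almost everywhere $0\leq\psi'\leq\omega$, and so $|\omega'|\leq2H^{-1/2}\omega$. Therefore
\[\Phi(w+\chi)-\Phi(w)\leq\psi(w)\chi+\tfrac12\omega(w)\chi^2e^{2|\chi|/\sqrt H}.\]
By (\ref{tilt}), the mean increment of $\Phi(\tilde W)$ from $w$ is at most
\[-V\psi(w)^2+\tfrac12V\omega(w)+O\big(H^{-1/2}\omega(w)\big)=\tfrac12V\big(\theta^2-\psi(w)^2\big)+O\big(H^{-1/2}\omega(w)\big).\]
Summing over $t$ and using $\Phi\geq\Phi(0)=0$, we get $\sum_{t<n}\E[\psi(\tilde W_t)^2]\leq(1+o(1))n\theta^2$. Finally, by (\ref{kkt}) and (\ref{tilt}),
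\begin{align*}
\lambda\sum_{t=1}^n\big(\E[d(X_t,Y_t)]-D\big)&=-\E[\tilde W_n]+(1+o(1))\frac{V_X}2\sum_{t=1}^n\E[\beta_t^2]\\
&\leq O(H)+(1+o(1))\frac{nV^2\theta^2}{2V_X}.\qedhere
\end{align*}
\end{proof}

For the rest of this section assume (S). The law of $\imath(X_1,y)$ does not depend on $y$. Let $\imath$ denote a variable with this law, and set
\[\delta=\delta(H)=\frac{\pi^2V}{2H^2},\qquad \xi=\imath-R+\delta.\]
Fix a constant $B\geq1$ that bounds both $|\xi|$ and $|\imath-R|$. Define $\hat\P$ by weighting with $e^\imath$, so that
\begin{equation}\label{mto}
b\,\E[F(\xi)]=e^\delta\,\hat\E[e^{-\xi}F(\xi)]
\end{equation}
for bounded $F$. Under $\hat\P$, $\xi$ has mean $\delta$ and variance $V$.

\begin{lem}\label{sine}
Let $\theta=\pi/H$ or $\theta=\pi/(H+4B)$. There are real numbers $a=O(H^{-2})$ and $\kappa=O(H^{-3})$ such that, with $z=a+i\theta$,
\[b\,\E[e^{(1+z)\xi}]=e^\delta\,\hat\E[e^{z\xi}]=e^\kappa.\]
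\end{lem}

\begin{proof}
The logarithm of the middle expression is a power series $\delta+\delta z+Vz^2/2+O(|z|^3)$ with real coefficients. Its imaginary part is $\theta(\delta+Va+O(a^2+\theta^2))$, which vanishes for some $a=O(H^{-2})$ by the intermediate value theorem. Its real part is then $\delta-V\theta^2/2+O(H^{-3})=O(H^{-3})$.
\end{proof}

We measure positions by their depth below the top of the tube. Under $\hat\P_x$ let $\zeta_t=x-\xi_1-\cdots-\xi_t$, with independent steps, and put
\[K_t(x,dy)=e^{\delta t}\,\hat\P_x\big(\zeta_s\in[0,H]\ \forall s\leq t,\ \zeta_t\in dy\big),\qquad h(x)=1+\min\{x,H-x\}.\]

\begin{prop}\label{kernel}
Let $J\geq1$, $0\leq t\leq2JH^3$ and $x,y\in[0,H]$. Then:
\begin{itemize}
\item[(a)] $\int K_t(x,dx')\,h(x')\lesssim_Jh(x)$;
\item[(b)] $K_t(x,[y-B,y+B])\lesssim_Jh(x)h(y)\min\{t+1,H^2\}^{-3/2}$;
\item[(c)] if $|x-y|\geq H/3$, then $K_t(x,[y-B,y+B])\lesssim_Jh(x)h(y)H^{-3}$;
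\item[(d)] $\sum_{s\in I}K_s(1,[0,B])\gtrsim_J1$ for each interval of integers $I\subset[0,2JH^3]$ of length at least $H^3/2$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{sine}, the process $e^{(\delta-\kappa)t-a\zeta_t}\sin(\theta(\zeta_t+u))$ is a martingale for each real $u$. With $\theta=\pi/(H+4B)$ and $u=2B$, the sine is positive when the walk leaves $[0,H]$, and is comparable to $h/H$ inside. Optional stopping gives (a). With $\theta=\pi/H$ and $u=0$ the sine is negative on exit, and we get instead
\begin{equation}\label{sinlow}
\int K_t(x,dx')\sin(\pi x'/H)\gtrsim_J\sin(\pi x/H).
\end{equation}

Let $t_0=\lceil H^2\rceil$. It suffices to prove (b) and (c) for $t\leq t_0$, since larger times follow from $K_t=K_{t-t_0}K_{t_0}$ and (a). Bounded times are trivial. For $t\leq t_0$ we have $\delta t=O(1)$, so we may centre the steps at the price of moving the walls by $O(1)$. For a centred walk $\Sigma$ with bounded non-degenerate steps, $s\geq2$ and $u\geq1$, we have the standard ballot estimate \cite{Koz} and concentration estimate
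\begin{equation}\label{basic}
\P\big(\min_{j\leq s}\Sigma_j\geq-u\big)\lesssim us^{-1/2},\qquad \sup_v\P(|\Sigma_s-v|\leq B)\lesssim s^{-1/2};
\end{equation}
the second follows from the Berry--Esseen theorem.

If we also require $|\Sigma_s|\geq H/10$, these two bounds improve to $usH^{-3}$ and $sH^{-3}$ respectively. For the first, the walk must leave $[-H/20,H/20]$ without going below $-u$, which has probability $O(u/H)$ by optional stopping. It must then move a further $H/20-B$, which has probability $O(s/H^2)$ by Kolmogorov's inequality. For the second, one half of the walk must move by at least $H/20$, which has probability $O(s^{3/2}H^{-3})$ by a third moment bound, and we apply (\ref{basic}) to the other half.

Now divide the $t$ steps into three nearly equal parts. The first part must avoid the wall nearer to $x$. The last part, read backwards, must avoid a wall at distance $h(y)+O(1)$. Given these two parts, the sum of the middle part must lie in a specified interval of length $2B$. Multiplying the three bounds from (\ref{basic}) gives (b). If $|x-y|\geq H/3$, then one of the three parts moves by at least $H/10$, and using the improved bound for that part gives (c).

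For (d), note that with probability bounded below the first step moves a fixed positive distance away from the nearer wall. So (\ref{sinlow}) gives $\int K_{t_0}(x,dx')\sin(\pi x'/H)\gtrsim h(x)/H$. By (b), points within $\eps H$ of a wall contribute $O(\eps^3h(x)/H)$ to this integral. Hence for a small constant $\eps$,
\[K_{t_0}(x,[\eps H,(1-\eps)H])\gtrsim h(x)/H.\]
By Donsker's theorem, a walk started in this interval visits $[0,B]$ within $t_0$ steps, before leaving the tube, with probability bounded below. Thus $\sum_{t_0<s\leq2t_0}K_s(x,[0,B])\gtrsim h(x)/H$. Integrating against $K_t(1,dx)$ and using (\ref{sinlow}) again,
\[\sum_{t+t_0<s\leq t+2t_0}K_s(1,[0,B])\gtrsim_J1/H.\]
The interval $I$ contains at least $cH$ disjoint windows of this form.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{secgeneral}

\subsection{The lower bound}

A code with $S$ states offers at most $Sb^t$ choices on a window of length $t$, so no score can rise by much more than $L$ on a window of moderate length. A fall of more than $L$ therefore cannot be made good, and the best path of a good code must spend nearly all of its time in tubes of width about $L$. Proposition \ref{smallball} tells us what this costs.

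\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
Fix $\eps>0$, and fix $A$ large enough that $\eta=-\log(2\varpi(AV_Y))$ is positive. Let
\[H=(1+2\eps)L,\qquad m=\lfloor AH^2\rfloor,\qquad m'=m\lceil L^2\rceil.\]
Shortening a code does not increase its total distortion, so we need only consider lengths $n$ that are multiples of $m'$. Divide time into \emph{blocks} of length $m$ and \emph{groups} of length $m'$. Take any code, let $W^*$ be the score of its best path, and let $\Delta=-\E[W^*_n]/n$ be the quantity in (\ref{score}). We may assume that $\Delta\leq\pi^2V_Y/(2L^2)$. Below, $o(1)$ refers to $L\to\infty$, uniformly in $n$ and the code.

Let $U_i\geq0$ be the largest increase of the score of any path over any subinterval of the $i$th group. On a given interval of length $t$ there are at most $Sb^t$ segments of paths, and by (\ref{kkt}) the exponential of the score of each has mean at most $b^{-t}$. So $\E e^{U_i}\leq(m'+1)^2S$, and hence
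\[\E[U_i]\leq2L,\qquad\P(U_i>(1+\eps)L)=o(1).\]

Let $F_i$ be the number of blocks in group $i$ that contain an interval over which $W^*$ falls by more than $U_i+\eps L$. Choose one such interval in each of these blocks. The rest of the group consists of at most $F_i+1$ intervals, over each of which $W^*$ rises by at most $U_i$. Thus the increment of $W^*$ over the group is at most $U_i-\eps LF_i$. Summing and taking expectations,
\[\frac mn\sum_i\E[F_i]\leq\frac{2m}{\eps m'}+\frac{m\Delta}{\eps L}=o(1).\]
If $U_i\leq(1+\eps)L$, then $W^*$ has range at most $H$ on each block of group $i$ not counted by $F_i$. For a path $\gamma$, let $N(\gamma)$ be the number of blocks on which the source and the codeword of $\gamma$ form a confined pair. We have shown that the best path $\gamma^*$ satisfies $\E[N(\gamma^*)]\geq(1-o(1))n/m$.

For a fixed path, the contributions of different blocks are independent. By (\ref{kkt}) and Proposition \ref{smallball}, for large $L$ each block contributes a factor of at most $b^{-m}(1+2e^\eta\varpi(AV_Y))=2b^{-m}$ to $\E[e^{W_n(\gamma)+\eta N(\gamma)}]$. There are $Sb^n$ paths, so Jensen's inequality gives
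\[\E[W_n^*+\eta N(\gamma^*)]\leq\log\E\Big[\sum_\gamma e^{W_n(\gamma)+\eta N(\gamma)}\Big]\leq L+\frac nm\log2.\]
That is,
\[\Delta\geq\frac{(1-o(1))\eta-\log2}{A(1+2\eps)^2L^2}-\frac Ln.\]
Let $n\to\infty$ and then $L\to\infty$. Finally let $A\to\infty$, using (\ref{bmrange}), and $\eps\to0$.
\end{proof}

\subsection{The upper bound}

Let $S=b^\nu$, and let the entries of the table $g$ be independent with law $Q$. We weight each codeword by a likelihood ratio and apply the second moment method. Two paths are correlated only where they use the same entries of the table. Each such meeting costs a factor of about $1/S$, and gains at most $e^H$ provided that the log-likelihood ratio never rises by more than $H$. This allows $H$ to be almost as large as $L$.

\begin{lem}\label{covering}
Let $n\geq\nu$ and $H\geq0$, and suppose that $\eps:=4bn^5e^H/S\leq1/2$. Let $\mu$ be a law on sequences $(y_1,\ldots,y_n)$ with conditional densities $f_t=f_t(y_t\mid y_1,\ldots,y_{t-1})$ with respect to $Q$. Let $\mathcal A$ be a set of sequences on which
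\[\prod_{s<j\leq t}f_j\leq e^Hb^{t-s}\quad\text{for all }0\leq s<t\leq n.\]
Then the probability that no codeword of $g$ lies in $\mathcal A$ is at most $8\eps/\mu(\mathcal A)^2$.
\end{lem}

\begin{proof}
A path is a sequence $u=(u_{1-\nu},\ldots,u_n)$. Its \emph{window} at time $t$ is $(u_{t-\nu},\ldots,u_t)$, and we write $y(u)$ for its codeword. Let $r$ be the least integer with $b^r\geq4n^2$; our assumption implies that $r\leq\nu$. Let $\mathcal U$ be the set of paths in which no word of length $r$ occurs twice. In a uniformly chosen path, the words at two given positions agree with probability $b^{-r}$, even if they overlap. So $\mathcal U$ contains at least half of all paths. Put $F=\ind_{\mathcal A}\prod_{t\leq n}f_t$ and
\[Z=b^{-n-\nu}\sum_{u\in\mathcal U}F(y(u)).\]
The windows of a path in $\mathcal U$ are distinct, so $\E[Z]\geq\mu(\mathcal A)/2$.

Take $u,u'\in\mathcal U$. Call $t\in\{1,\ldots,n\}$ \emph{shared} if the window of $u'$ at time $t$ equals the window of $u$ at some time $\sigma(t)$. If no time is shared, then $y(u)$ and $y(u')$ are independent. Otherwise let $(a_1,c_1],\ldots,(a_q,c_q]$ be the maximal runs of shared times, and let $\ell$ be their total length.

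Suppose that $t<t'$ are shared and $t'-t\leq\nu+1-r$. The two windows of $u'$ then overlap in at least $r$ places. Since $u\in\mathcal U$, this forces $\sigma(t')-\sigma(t)=t'-t$, and so all times between $t$ and $t'$ are shared. It follows that $\sigma$ is a translation on each run, and that the intervals $(a_i-\nu+r,c_i]$ are disjoint. On these intervals $u'$ is determined by $u$ and the translations. There are at most $n^{3q}$ choices of $q$ runs and translations. For given $u$, each choice is realised by at most a fraction $b^{-\ell}(b^r/S)^q$ of all paths $u'$.

Next we claim that $\E[F(y(u))F(y(u'))]\leq e^{qH}b^\ell$. On $\mathcal A$, the product of the factors of $F(y(u'))$ at shared times is at most $e^{qH}b^\ell$. Use this bound, drop the indicators, and condition on the entries of the table used by $u$. The other factors of $F(y(u'))$ integrate to $1$, one at a time in decreasing order of $t$. After that, so do the factors of $F(y(u))$. This proves the claim. Hence
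\[\Var Z\leq\sum_{q\geq1}(n^3b^re^H/S)^q\leq\sum_{q\geq1}\eps^q\leq2\eps,\]
and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
Since $D_S$ is non-increasing, we may take $S=b^\nu$. Apply Proposition \ref{steer} with $H=L-3L^{3/4}$ and $n=\lceil L^5\rceil$. Let $\mu_x$ be the conditional law of $(Y_t)_{t\leq n}$ given that the source sequence is $x$, and let $\bar d(x)$ be the mean of $\sum_td(x_t,y_t)$ under $\mu_x$. Define
\[\mathcal A_x=\Big\{y:\ \max_{t\leq n}|\tilde W_t|\leq\frac H2+H^{3/4},\quad\sum_{t\leq n}d(x_t,y_t)\leq\Big(1+\frac1n\Big)\bar d(x)\Big\}.\]
Call $x$ \emph{regular} if the first condition fails with $\mu_x$-probability at most $1/(4n)$. The source sequence is regular with probability at least $1-4ne^{-cH^{1/4}}$. By Markov's inequality the second condition has probability at least $1/(n+1)$, so $\mu_x(\mathcal A_x)\geq1/(4n)$ for regular $x$. Lemma \ref{covering}, with $H+2H^{3/4}$ in place of $H$, now shows that for regular $x$,
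\begin{equation}\label{miss}
\P(\text{no codeword of $g$ lies in }\mathcal A_x)\lesssim n^7e^{-L^{3/4}}.
\end{equation}
When there is no such codeword we use a fixed path. Its total distortion has second moment $O(n^2)$, so by Cauchy--Schwarz this event contributes $o(1)$. Averaged over $g$ and the source, the least total distortion on $n$ letters is therefore at most $\E[\bar d(X)]+O(1)$.

To encode a long sequence, divide time into periods of length $\nu+n$. Encode the last $n$ letters of each period as above, using the first $\nu$ inputs of the period to load the required initial state. The first $\nu$ source letters of each period are independent of all the chosen inputs. Their expected total distortion is therefore at most $\nu\max_w\int d(x,g(w))P(dx)$. The mean of this over $g$ is $O(L)$ in case (F) and $O(L^2)$ in case (G). Hence some table $g$ has long-run distortion at most $\E[\bar d(X)]/n+O(L^{-3})$, and Proposition \ref{steer} gives the result.
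\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

Throughout this section we assume (S), and we set
\[H_0=L+3\log L,\qquad\delta_0=\delta(H_0).\]
By (\ref{score}), we must show that the best score in the best code grows at rate $-\delta_0+O(L^{-3})$.

Here is the reason for the factor $3$. Follow the scores with a tube of width $H$ that descends at speed $\delta(H)$, so that the paths inside it form a critical population. At most $S$ paths, one for each state, are relevant at any time. If they all wait at the bottom of the tube, then at each step they feed in a weight equivalent to about $Se^{-H}$ paths at the top. So the redundancy should be at least $(\delta(H)-CSe^{-H})/\lambda$. As $\delta'(H)\asymp-H^{-3}$, the best choice is $e^H\asymp SL^3$.

\subsection{The lower bound}

\begin{lem}\label{converse}
For every code with $S$ states and every $n$,
\[\E\Big[\max_{\text{paths}}W_n\Big]\leq-\delta_0n+CnL^{-3}+CL.\]
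\end{lem}

\begin{proof}
Take $H=H_0$ and $\theta=\pi/H$ in Lemma \ref{sine}. Define
\[w(x)=\theta^{-1}e^{(1+a)x}\sin(-\theta x)\ \text{ for }-H\leq x\leq0,\qquad w(x)=0\ \text{ for }x<-H.\]
The formula on the left is a multiple of the imaginary part of $e^{(1+z)x}$, and it is $O(e^{-H})$ within bounded distance of $-H$. Thus for $x\leq-4-B$,
\begin{equation}\label{wstep}
b\,\E[w(x+\xi)]\leq e^\kappa w(x)+Ce^{-H},\qquad\sup_{|u|\leq B}w(x+u)\leq C\big(w(x)+e^{-H}\big).
\end{equation}
On $(-H,-4]$ we have $w'/w\geq1+a-1/|x|\geq1/2$, so
\begin{equation}\label{wshift}
w(x-u)\leq e^{-u/2}w(x)\quad\text{for }x\leq-4,\ u\geq0.
\end{equation}
Fix a constant $\eps>0$ such that $w>\eps$ on $[-4-B,-4]$ for all large $H$.

Let $m_t(s)$ be the greatest value of $W_t+\delta_0t$ among paths that are in state $s$ at time $t$, or $-\infty$ if there are none. We construct a non-decreasing adapted level $\Theta_t$ such that
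\begin{equation}\label{invariant}
\Psi_t:=\sum_sw(m_t(s)-\Theta_t)\leq\eps\qquad\text{and}\qquad\max_sm_t(s)\leq\Theta_t-4-B.
\end{equation}
Start with $\Theta_0=H$, so that $\Psi_0=0$. Suppose that (\ref{invariant}) holds at time $t$. Then $m_{t+1}(s)\leq\Theta_t-4$ for all $s$, and we set $\Psi'_{t+1}=\sum_sw(m_{t+1}(s)-\Theta_t)$.

Each state inherits its value from one incoming edge, so $\Psi'_{t+1}$ is at most the corresponding sum over all edges. Given the past, the increment along any one edge has the law of $\xi$, whatever letter the edge carries. Since $Se^{-H}=L^{-3}$, (\ref{wstep}) gives
\begin{equation}\label{drift}
\E[\Psi'_{t+1}\mid X_1,\ldots,X_t]\leq\Psi_t+CL^{-3}\qquad\text{and}\qquad\Psi'_{t+1}\leq C.
\end{equation}
If $\Psi'_{t+1}\leq\eps$, put $\Theta_{t+1}=\Theta_t$. Otherwise \emph{raise} the level by a constant $C_0$, chosen using (\ref{wshift}) so that $\Psi_{t+1}\leq\eps/4$. In both cases the choice of $\eps$ ensures that (\ref{invariant}) holds at time $t+1$.

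Let $T=\lfloor cL^3\rfloor$. By (\ref{drift}), optional stopping and Markov's inequality, the conditional probability that a raise is followed by another within $T$ steps is at most $(\eps/4+CTL^{-3})/\eps$. This is at most $1/2$ if $c$ is small. The expected number of raises in any $T$ consecutive steps is then at most $2$. Consequently
\[\E\big[\max_sm_n(s)\big]\leq\E[\Theta_n]\leq H+2C_0(n/T+1).\qedhere\]
\end{proof}

\subsection{The upper bound}

Rounding $S$ down to a power of $b$ changes $\delta_0$ by $O(L^{-3})$, so let $S=b^\nu$ and use the shift register. We choose the letters on the edges at random. The arrays of letters at different times are independent and identically distributed. Within each array, the letters have Haar distribution and are \emph{pairwise} independent. Then the scores of the distinct edges used by any two given paths are independent, each with the law of $\imath-R$.

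Fix an initial state, and let $M_t$ be the best score at time $t$ among paths from that state. All estimates below are uniform in this state. We aim to run for a time of order $L^3$ and then restart from a single path, losing only $O(1)$. At any given time it is unlikely that a path is near the top of the tube, so, as in \cite{Rob}, we count visits to the top over a long interval of times. To make such a visit very likely, we narrow the tube a little and begin with a few steps whose scores are ignored.

Let $T=\lceil L^3\rceil$ and $J^*=\lceil4\log L\rceil$. For an integer $2\leq J\leq J^*$ put
\[r=C_1J,\qquad H=H_0-r,\qquad\delta=\delta(H),\]
where $C_1$ is an integer constant to be chosen. For large $L$ we have $r\leq\nu$ and $H^3/2\leq T\leq2H^3$, and the constants in $\lesssim_J$ do not depend on $C_1$.

Number the first $r$ steps $1-r,\ldots,0$. Give every path depth $1$ at time $0$, and at each later step subtract from its depth the value $\xi=\imath-R+\delta$ of the edge that it uses. A path ending at time $t$ is \emph{good} if its depth stays in $[0,H]$ at times $0,\ldots,t$ and finishes in $[0,B]$. Let $Z$ be the total number of good paths ending at times $t\in[(J-1)T,JT]$.

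\begin{lem}\label{first}
$\E[Z]\gtrsim_Jb^r$.
\end{lem}

\begin{proof}
By (\ref{mto}), $\E[Z]=b^r\sum_t\int_{[0,B]}e^{y-1}K_t(1,dy)$. Apply Proposition \ref{kernel}(d).
\end{proof}

\begin{lem}\label{second}
If $C_1$ is large enough, then $\Var Z\lesssim_Jb^{2r}(b^{-r}+e^{-r})$.
\end{lem}

\begin{proof}
Consider paths $u$ and $u'$ ending at times $t$ and $t'$. If they have no common edge at a positive time, they contribute nothing to the variance. Otherwise let $(a_1,c_1],\ldots,(a_q,c_q]$ be the maximal runs of positive times at which they use the same edge, and let $\ell$ be the total length of these runs.

We first count pairs with prescribed runs. The inputs agree on each $(a_i-\nu,c_i]$. If $a_i>0$, then they disagree at time $a_i-\nu$. This time is therefore at least $1-r$, and is later than $c_{i-1}$ when $i>1$. If $a_1=0$, then the first $r$ inputs agree. So the number of pairs is at most
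\begin{equation}\label{count}
b^{2r+t+t'-\ell}S^{-q}\ \text{ if }a_1>0,\qquad b^{r+t+t'-\ell}S^{-(q-1)}\ \text{ if }a_1=0.
\end{equation}

Next apply (\ref{mto}) to each of the $t+t'-\ell$ distinct edges. Let $\Delta_i$ be the sum of $\xi$ over the $i$th run. The sum of $\xi$ along a good path is at least $-B$, so if both paths are good then the sum over distinct edges is at least $-2B-\sum_i\Delta_i$. Thus
\begin{equation}\label{pair}
b^{t+t'-\ell}\,\P(\text{both are good})\leq e^{2B}e^{\delta(t+t'-\ell)}\,\hat\E\big[e^{\Delta_1+\cdots+\Delta_q}\ind_{\{\text{both are good}\}}\big].
\end{equation}
The two depths move in parallel during the runs and independently at other times. We describe these two kinds of motion by operators on non-negative functions on $[0,H]^2$, extended by zero outside the square:
\begin{align*}
\mathcal CF(x,x')&=\sum_{s=0}^{JT}\int K_s(x,dy)\,e^{x-y}F(y,y+x'-x),\\
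\mathcal IF(x,x')&=\sum_{s=0}^{JT}\iint K_s(x,dy)K_s(x',dy')F(y,y').
\end{align*}
Let $\phi(x,x')=e^{(x+x')/4}$. By Proposition \ref{kernel}(b), $\sum_{s\leq JT}K_s(x,[0,B])\lesssim_Jh(x)$. So the parts of the two paths after the last run, summed over their lengths, contribute at most $e^{CJ}\phi$. Combining (\ref{count}) and (\ref{pair}), and summing over the lengths of all the other pieces,
\begin{equation}\label{series}
b^{-2r}\Var Z\lesssim_Jb^{-r}\sum_{q\geq0}\mathcal C(S^{-1}\mathcal{IC})^q\phi\,(1,1)+\sum_{q\geq1}(S^{-1}\mathcal{IC})^q\phi\,(1,1).
\end{equation}

It remains to bound the operators. If $y'=y+x'-x\geq0$, then
\[e^{x-y}\phi(y,y')=e^{(x+x')/2-(y+y')/4}\leq e^{(x+x')/2}e^{-y/4}.\]
Proposition \ref{kernel}(b) therefore gives
\begin{equation}\label{Cbound}
\mathcal C\phi(x,x')\lesssim_Jh(x)e^{(x+x')/2}.
\end{equation}
We also claim that for all $s\leq JT$ and $x\in[0,H]$,
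\begin{equation}\label{cross}
\int K_s(x,dy)\,h(y)e^{y/2}\lesssim_Je^{H/2}H^{-3}e^{x/4}.
\end{equation}
If $x\geq H/3$, this follows from Proposition \ref{kernel}(a), because then $h(x)\leq H^{-3}e^{x/4}$. If $x<H/3$, then by (a) the region $y\leq2H/3$ contributes at most $e^{CJ}h(x)e^{H/3}$, and by (c) the remaining region contributes at most $e^{CJ}h(x)H^{-3}e^{H/2}$. This proves (\ref{cross}).

Applying (\ref{Cbound}), and then (\ref{cross}) in each coordinate, we find that
\[S^{-1}\mathcal{IC}\phi\lesssim_JS^{-1}\,JT\,e^HH^{-6}\phi\lesssim_Je^{-r}\phi,\]
since $e^H=SL^3e^{-r}$. For large $C_1$, both series in (\ref{series}) are thus dominated by geometric series with ratio $e^{CJ-r}\leq1/2$. Together with (\ref{Cbound}) at $(1,1)$, this gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The lower bound on $D_S$ follows from Lemma \ref{converse} and (\ref{score}).

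For the upper bound, Lemmas \ref{first} and \ref{second} and Chebyshev's inequality allow us to fix $C_1$ so that $\P(Z=0)\leq e^{-J}$ for all $2\leq J\leq J^*$. The first $r$ steps reduce the score by at most $Br$, and $\delta-\delta_0\lesssim J/T$. Return to the original numbering of time. We conclude that with probability at least $1-e^{-J}$ there is a time $t\in[(J-1)T,(J+1)T]$ at which $M_t\geq-\delta_0t-CJ^2$. Since $J\leq2t/T$, at this time
\begin{equation}\label{success}
M_t+\delta_0t\geq-C_2(t/T)^2
\end{equation}
for a constant $C_2$.

Let $T^*=(J^*+1)T$. Let $\tau$ be the first time $t\in[T,T^*]$ at which (\ref{success}) holds, and let $\tau=T^*$ if there is none. Then $\P(\tau>(J+1)T)\leq e^{-J}$ for all $J\geq2$, and so
\[\E[M_\tau+\delta_0\tau]\geq-C_2\E[(\tau/T)^2]-BT^*e^{-J^*}\geq-C.\]
At the stopping time $\tau$, keep only a best path and begin a new round from its final state. The scores of later edges are independent of the past, so the same bound holds conditionally in each round. At most $n/T+1$ rounds begin before time $n$, and cutting the last one short changes the total by $O(T^*)$. Hence
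\[\E[M_n]\geq-\delta_0n-C(n/T+1)-CT^*.\]
For each $n$, some choice of letters does at least as well as the average. Letting $n\to\infty$ in (\ref{score}) gives $\lambda(D_S-D)\leq\delta_0+CL^{-3}$.

Finally, suppose that the group is $\mathbb F_2^k$ and that $b$ is a power of $2$. Regard an edge as a binary vector $e$, and at time $t$ give it the letter $G_te+g_t$, where the matrices $G_t$ and vectors $g_t$ are independent and uniform. These letters are uniform and pairwise independent, so the proof applies. Since the source is uniform, deleting the $g_t$ does not change the distortion, and it leaves a linear convolutional code.
\end{proof}

\section{Proof of Theorem \ref{cover}}\label{seccover}

For a symmetric source, a random table is equally likely to serve each source sequence. The blocks in Section \ref{secgeneral} have length polynomial in $L$, so polynomially many tables will serve all sequences at once, and remembering which table is in use needs few extra states.

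\begin{proof}[Proof of Theorem \ref{cover}]
Since $\rho_S\geq D_S$, the lower bound follows from Theorem \ref{sharp}.

For the upper bound, take the construction leading to (\ref{miss}), with a register of length $\nu$, $L'=\nu\log b$ in place of $L$, and $n=\lceil L'^5\rceil$. By the last statement of Proposition \ref{steer}, every $x$ is regular and $\bar d(x)$ does not depend on $x$. So for each $x$, with probability at least $1/2$, a random table has a codeword whose total distortion from $x$ is at most
\[n\Big(D+(1+o(1))\frac{\pi^2V}{2\lambda L'^2}\Big).\]
Let $N$ be the order of the group, and let $j$ be the least integer with $b^j>n\log_2N$. Take $b^j$ independent tables. The expected number of sequences $x$ for which none of them has such a codeword is at most $N^n2^{-b^j}<1$. We may therefore fix tables that serve every $x$.

The decoder works in periods of length $j+\nu+n$. The first $j$ inputs select a table, the next $\nu$ load the register, and the last $n$ generate the codeword. The first $j+\nu$ letters of each period add only $O(L'^{-4})$ to the distortion per letter. This decoder has $b^{\nu+j}$ states, and $j=O(\log\nu)$. Choosing $\nu$ as large as possible subject to $b^{\nu+j}\leq S$ gives $L'=L-O(\log L)$, which completes the proof.
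\end{proof}

\end{document}
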